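\documentclass[11pt]{article}

\usepackage[alphabetic]{amsrefs}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\OrE}{\mathrm{OE}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\pagestyle{myheadings} \markright{IHARA ZETA FOR ARBITRARY WEIGHTS}

\title{Ihara zeta functions of arbitrary weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
The Ihara zeta function of a countable weighted graph and all its unitary twists are reciprocals of entire functions if and only if the generating series of closed trails is entire.
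Nothing is assumed about the valency or the total weight.
The exact range of the Ihara determinant formula is found as well.
It contains all square summable weights, and the exponent two cannot be raised.

\tableofcontents

\newpage
\section*{Introduction}

Ihara \cite{Ihara} attached a zeta function to cocompact discrete subgroups of $\mathrm{PGL}_2$ over a $p$-adic field.
Through the work of Sunada, Hashimoto and Bass \cites{Sun,Hash,Bass} it became an invariant of any finite graph, given by an Euler product over the prime cycles without backtracking.
The theory rests on two determinant formulas.
The first, $Z(u)^{-1}=\det(1-uT)$, involves the non-backtracking operator $T$ on the oriented edges.
The second, Ihara's formula, expresses $Z(u)^{-1}$ by a determinant on the vertices.

On an infinite graph the Euler product usually diverges.
One remedy is to normalize the count of cycles by a group action or an invariant measure \cites{Clair,Guido,LPS}.
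Deitmar \cite{Dei} instead puts a weight $w$ on the oriented edges and considers
$$
Z(u)=\prod_p\left(1-w(p)u^{l(p)}\right)^{-1}.
$$
Assuming bounded valency and $\sum_ew(e)<\infty$, he proves that $Z(u)^{-1}$ is entire, that the same is true for the L-function of every hermitian local system, and that both formulas hold with Fredholm determinants.
The extension to weights on pairs of edges in \cite{Dei2} keeps bounded valency and summability.
Cuspidal tree lattices are treated in \cite{DK}, and Kwon \cite{Kwon} handles an example with infinitely many cusps by damping $T$ to a trace class operator.
In dynamics, Hofbauer and Keller \cite{HK} and Buzzi \cite{Buzzi} continue zeta functions of countable matrices to a disc which is determined by the growth of paths at infinity, see also \cite{GS}.
These continuation theorems give sufficient conditions.

The present paper replaces the two hypotheses of \cite{Dei} by one condition which is necessary and sufficient.
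Call a cycle without backtracking a \emph{trail} if it uses no oriented edge twice, and put
$$
S(r)=\sum_{c\text{ trail}}w(c)\,r^{l(c)}.
$$
For any countable weighted graph the following statements turn out to be equivalent (Theorems \ref{thmMain}, \ref{thmApprox} and \ref{thmL}).
\begin{itemize}
\item $S(r)<\infty$ for every $r>0$.
\item The determinant $\det(1-uT)$ converges absolutely for every $u$.
\item The L-function of every hermitian local system is the reciprocal of an entire function. It suffices to know this in rank three.
\item The zeta function of every weight $v\le w$ is the reciprocal of an entire function.
\item Along every exhaustion by finite subgraphs, the reciprocal zeta functions converge locally uniformly on $\C$.
\end{itemize}
If they hold, then $Z(u)^{-1}=\det(1-uT)$.
The main point is that the third, fourth and fifth statement each imply the first.

In Section \ref{secIS} we determine exactly when the two factors in Ihara's formula converge absolutely, and prove the formula in the resulting disc.
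In Section \ref{secBass} it is shown that $\sum_ew(e)^2<\infty$ suffices for all of the above, even with vertices of infinite valency.
For symmetric weights this is also necessary for Ihara's formula.
Section \ref{secEx} contains two counterexamples.
In the first, the weight is $p$-summable for all $p>2$ and $Z(u)$ has a natural boundary.
In the second, $Z(u)^{-1}$ is entire although $S(1)=\infty$, so the twists or the smaller weights cannot be left out of the list.

\section{Weighted graphs and trails}

\begin{definition}
Let $X$ be a connected graph without loops or multiple edges, with countable vertex set $VX$ and edge set $EX$.
Vertices may have infinite valency.
Let $\OrE$ be the set of oriented edges.
An oriented edge $e$ has an origin $o(e)$, a target $t(e)$ and a reverse $e^{-1}$.
We write $e\to f$ if $t(e)=o(f)$ and $f\ne e^{-1}$.

A \emph{regular closed path} of length $l(p)=n$ is a tuple $p=(e_1,\dots,e_n)$ with $e_1\to\dots\to e_n\to e_1$.
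Its class under rotation is a \emph{regular cycle}, which is \emph{prime} unless it is a proper power.
A regular cycle is a \emph{trail} if the $e_j$ are distinct, and a \emph{polygon} if the vertices $o(e_j)$ are distinct.
Note that a trail may contain both $e$ and $e^{-1}$.
\end{definition}

\begin{definition}
A \emph{weight} is any function $w:\OrE\to(0,\infty)$.
It is \emph{symmetric} if $w(e)=w(e^{-1})$ for all $e$.
Put $w(p)=w(e_1)\cdots w(e_n)$, and let $N_n(w)\in[0,\infty]$ be the sum of $w(p)$ over all regular closed paths of length $n$.
The \emph{zeta function} is
$$
Z_w(u)=\prod_{p}\left(1-w(p)u^{l(p)}\right)^{-1}=\exp\Big(\sum_{n\ge1}N_n(w)\frac{u^n}n\Big),
$$
where $p$ runs through the prime regular cycles.
For $r>0$ we write $\log Z_w(r)\in[0,\infty]$ for the sum in the exponent.
The product converges absolutely near zero if and only if $\log Z_w(r)<\infty$ for some $r>0$.

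The \emph{trail series} is $S_w(r)=\sum_cw(c)r^{l(c)}$, summed over all trails.
Clearly $S_w(r)\le\log Z_w(r)$.
Finally, $T_w$ is the matrix on $\OrE$ with $T_w(e,f)=w(f)$ if $e\to f$, and $T_w(e,f)=0$ otherwise.
We fix a weight $w$, drop it from the notation, and let $R\in[0,\infty]$ be the radius of convergence of $S$.
\end{definition}

The matrix $T$ need not be bounded on $\ell^2(\OrE)$, so we use determinants in the sense of von Koch \cite{Koch}.
Let $M$ be a complex matrix with a countable index set.
A \emph{circuit} is a cyclically ordered tuple $c=(i_1,\dots,i_n)$ of $n\ge1$ distinct indices.
Put
$$
M(c)=M(i_1,i_2)\cdots M(i_n,i_1),\qquad \Sigma(M)=\sum_c|M(c)|,
$$
and
\begin{equation}\label{eqKoch}
\det(1-M)=\sum_{\{c_1,\dots,c_k\}}(-1)^kM(c_1)\cdots M(c_k),
\end{equation}
where the sum runs over all finite sets of pairwise disjoint circuits.
For a finite matrix this is the Leibniz formula.
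The sum of the absolute values of the terms lies between $1+\Sigma(M)$ and $\exp\Sigma(M)$.
So \eqref{eqKoch} converges absolutely if and only if $\Sigma(M)<\infty$.
In that case the determinant is the limit of the finite principal minors of $1-M$, and each of these differs from $1$ by at most $\exp(\Sigma(M))-1$.
Note that
$$
\Sigma(uT)=S(|u|).
$$

\begin{lemma}\label{lemPos}
\begin{enumerate}[\rm(a)]
\item Let $f$ be a polynomial with $f(0)=1$ such that $-\log f(u)=\sum_{n\ge1}a_nu^n$ has coefficients $a_n\ge0$.
If $|f(u)-1|\le\frac12$ for $|u|\le r$, then $\sum_na_nr^n\le1$.
\item Suppose that for $|u|\le r$ all finite principal minors of $1-uT$ differ from $1$ by at most $\frac12$, as is the case if $S(r)\le\log\frac32$.
Then $\log Z(r)\le1$, and $Z(u)^{-1}=\det(1-uT)$ for $|u|\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $f$ has no zero in a slightly larger disc, the series converges at $r$, and its sum is $-\log f(r)\le\log2$.

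(b) Apply (a) to $\det(1-uM)=\exp(-\sum_n\tr(M^n)u^n/n)$, where $M$ is a finite principal submatrix of $T$, and let $M$ exhaust $T$.
The first claim follows by monotone and the second by dominated convergence.
\end{proof}

We shall vary the weight, and in view of Section \ref{secL} we allow it to take matrix values.

\begin{definition}
Assume that $N_n(w)<\infty$ for all $n$.
Let $\CW_d$ be the set of all maps $\Omega:\OrE\to\mathrm{M}_d(\C)$ with operator norm $\norm{\Omega(e)}\le w(e)$, equipped with the topology of pointwise convergence.
Write $\Omega(p)=\Omega(e_1)\cdots\Omega(e_n)$ and define the formal power series
$$
D(\Omega,u)=\sum_{n\ge0}D_n(\Omega)u^n=\exp\Big(-\sum_{n\ge1}\frac{u^n}n\sum_{l(p)=n}\tr\Omega(p)\Big),
$$
where $p$ runs through the regular closed paths.
Thus $D(w,u)=Z(u)^{-1}$, and the finite principal minors of $1-uT$ are the $D(w{\bf1}_F,u)$ for finite $F\subset\OrE$.
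\end{definition}

\begin{lemma}\label{lemPoly}
Each $D_n$ is continuous on $\CW_d$.
If $\Omega$ is fixed outside a finite set $F$, then $D_n(\Omega)$ is a polynomial which has degree at most $d$ in the entries of each $\Omega(e)$, $e\in F$.
\end{lemma}

\begin{proof}
Continuity follows from $|\tr\Omega(p)|\le d\,w(p)$ by dominated convergence.
If $\Omega$ has finite support, then $D(\Omega,u)=\det(1-uT_\Omega)$, where the finite block matrix $T_\Omega$ is defined like $T_w$.
The entries of $\Omega(e)$ occur in only $d$ of its columns, which gives the degree bound.
This bound survives pointwise limits.
\end{proof}

\begin{lemma}\label{lemBaire}
Let $Q=\prod_iQ_i$ be a countable product of connected real analytic manifolds, and let $f_n:Q\to\C$ be continuous for $n\ge0$.
Suppose that for every finite set $F$ of indices there is a finite-dimensional space $V_F$ of bounded real analytic functions on $Q_F=\prod_{i\in F}Q_i$ which contains $f_n(\cdot,y)$ for all $n$ and all $y\in\prod_{i\notin F}Q_i$.
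If the sequence $(f_n)$ is bounded at every point, then it is uniformly bounded.
\end{lemma}

\begin{proof}
By Baire's theorem one of the closed sets $\{\sup_n|f_n|\le C\}$ contains a set $O\times\prod_{i\notin F}Q_i$, with $F$ finite and $O\subset Q_F$ open and non-empty.
By analyticity, $\sup_O|f|$ is a norm on $V_F$.
It is therefore equivalent to the norm $\sup_{Q_F}|f|$.
\end{proof}

\begin{definition}
Fix finite sets $F_1\subset F_2\subset\dots$ with union $\OrE$.
The \emph{damped weight} $w_k$ equals $w/k$ on $F_k$ and $w$ elsewhere.
So $w_k\to0$ pointwise.
On the other hand, a trail meets each element of $F_k$ at most once, whence
\begin{equation}\label{eqDamp}
S(r)\le k^{|F_k|}\,S_{w_k}(r).
\end{equation}
\end{definition}

Penalizing the visits to a finite set is a familiar device in the study of entropy at infinity.
Here it turns bounds for determinants into bounds for sums of positive terms.

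\begin{lemma}\label{lemDamp}
Assume that all $N_n(w)$ are finite, and let $0<r<s$ and $C>0$.
Then there is a $k$ with the following property.
If $M$ is a matrix on a finite subset of $\OrE$ with $0\le M\le T_{w_k}$ entrywise, and if for every $n$ the $n$-th coefficient of $\det(1-uM)$ has modulus at most $Cs^{-n}$, then $\Sigma(rM)\le1$.
\end{lemma}

\begin{proof}
Let $z_n(k)$ be the $n$-th coefficient of the formal series $Z_{w_k}$.
By dominated convergence $N_n(w_k)\to0$ as $k\to\infty$, so $z_n(k)\to0$ for every $n\ge1$.
Hence we can choose $k$ with
$$
\sum_{n\ge1}\min\big(z_n(k),Cs^{-n}\big)\,r^n\le\frac12.
$$
Since $0\le\tr M^j\le N_j(w_k)$ for all $j$, the $n$-th coefficient of $\det(1-uM)$ has modulus at most $z_n(k)$.
So $|\det(1-uM)-1|\le\frac12$ for $|u|\le r$.
Lemma \ref{lemPos}(a) now gives $\Sigma(rM)\le\sum_n\tr(M^n)r^n/n\le1$.
\end{proof}

\begin{theorem}\label{thmMain}
For $0<\rho\le\infty$ the following are equivalent.
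\begin{enumerate}[\rm(a)]
\item $R\ge\rho$.
\item The determinant $\det(1-uT)$ converges absolutely for $|u|<\rho$.
\item The finite principal minors of $1-uT$ are uniformly bounded on each compact subset of $\{|u|<\rho\}$.
\item For every weight $v\le w$ the product $Z_v(u)$ converges near zero, and $Z_v(u)^{-1}$ extends holomorphically to $\{|u|<\rho\}$.
\end{enumerate}
In this case one has, for $|u|<\rho$,
$$
Z(u)^{-1}=\det(1-uT).
$$
\end{theorem}

\begin{proof}
We have seen that (a) and (b) are equivalent.
Assume (a) and let $v\le w$.
Then $\det(1-uT_v)$ is holomorphic for $|u|<\rho$.
Since $S_v(r)\to0$ as $r\to0$, Lemma \ref{lemPos}(b) yields (d) and the final formula.

Assume (d) and let $s<\rho$.
Taking $v=w$ shows that all $N_n(w)$ are finite.
By Cauchy's estimates the functions $s^nD_n$ are bounded at every point of $\prod_e(0,w(e))$.
By Lemmas \ref{lemPoly} and \ref{lemBaire} they are uniformly bounded there, and hence on the closure in $\CW_1$.
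This closure contains all $w{\bf1}_F$, so (c) follows.

Assume (c) and let $r<s<\rho$.
There is $C$ with $|D_n(w{\bf1}_F)|\le Cs^{-n}$ for all $n$ and all finite $F$.
So Lemma \ref{lemPos}(b) applies on a small disc, and all $N_n(w)$ are finite.
As $D_n(v)$ is affine in each value $v(e)$, the bound $|D_n(v)|\le Cs^{-n}$ holds for all finitely supported $v$ with $0\le v\le w$.
Lemma \ref{lemDamp}, applied to the finite principal submatrices of $T_{w_k}$, gives $S_{w_k}(r)\le1$ for some $k$.
By \eqref{eqDamp} we get $S(r)<\infty$, which proves (a).
\end{proof}

{\bf Remark.}
The proof works for any countable non-negative matrix $T$, if the passage from $w$ to $v$ is read as multiplication of the columns by numbers in $(0,1]$.
So it also covers the partial backtracking of \cite{Dei} and the transition weights of \cite{Dei2}.

\medskip
The zeros keep their spectral meaning.
Call $T$ \emph{irreducible} if for all $e,f$ there is $n$ with $T^n(e,f)>0$.

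\begin{proposition}
Let $R=\infty$ and let $T$ be irreducible.
Then there is a positive diagonal matrix $m$ such that $m^{-1}Tm$ is a compact operator on $\ell^2(\OrE)$.
The zeros of $Z(u)^{-1}$ are the reciprocals of its non-zero eigenvalues, with algebraic multiplicities.
\end{proposition}

\begin{proof}
Put $\phi_0=1$, and let $\phi_j$ equal $\phi_{j-1}$ on $F_{k_j}$ and $2\phi_{j-1}$ elsewhere.
Each $\phi_j$ is bounded, so by dominated convergence we can choose $k_1<k_2<\dots$ with $S_{\phi_jw}(2)\le S_{\phi_{j-1}w}(2)+2^{-j}$.
The limit $\phi=\lim\phi_j$ tends to infinity on $\OrE$, and $S_{\phi w}(2)<\infty$.
After damping finitely many values of $\phi$ we have $S_{\phi w}(2)\le\log\frac32$.
By Lemma \ref{lemPos}(b) the matrix $M=T_{\phi w}$ then satisfies $\sum_{n\ge1}\tr M^n<\infty$.

By irreducibility, all entries of $G=\sum_{n\ge0}M^n$ are finite and positive.
A column $h$ and a row $g$ of $G$ satisfy $Mh\le h$ and $gM\le g$.
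For $m=\sqrt{h/g}$, Schur's test with the vector $\sqrt{gh}$ gives $\norm{m^{-1}Mm}\le1$.
Hence $m^{-1}Tm=(m^{-1}Mm)\phi^{-1}$ is compact.
Its finite sections converge in norm, so their non-zero eigenvalues converge with multiplicities.
Their determinants tend to $Z(u)^{-1}$ locally uniformly, and Hurwitz's theorem finishes the proof.
\end{proof}

\begin{example}
Let the valency be at most $q$ and let $w\in\ell^p(\OrE)$ for some $p<\infty$.
For $n\ge p$ the inequality of the arithmetic and geometric means gives $N_n(w_k)\le q^n\sum_ew_k(e)^n\le(q\norm{w_k}_p)^n$, and $\norm{w_k}_p\to0$.
By \eqref{eqDamp} and Theorem \ref{thmMain}, one has $R=\infty$ if and only if $N_n(w)<\infty$ for all $n<p$.

Take for instance the standard Cayley graph of $\Z^d$, $d\ge2$, with the weight $w(e)=(1+\norm{o(e)}_1)^{-\alpha}$ considered in \cite{Dei}.
Its total weight is finite only for $\alpha>d$.
But $Z(u)^{-1}$ is entire for all $\alpha>d/4$, while for $\alpha\le d/4$ one has $N_4=\infty$.
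\end{example}

\section{Approximation by finite graphs}

For a finite set $Y\subset EX$ let $Z_Y$ be the zeta function of the weighted subgraph with edge set $Y$, which need not be connected.
The polynomials $Z_Y^{-1}$ are only some of the principal minors of $1-uT$, since $e$ and $e^{-1}$ are always deleted together.
So Theorem \ref{thmMain} does not tell us what their convergence implies.
We use the alternating sign property of repulsive lattice gases, see \cite{SS}, and include its short proof.

\begin{lemma}\label{lemGas}
Let $\phi(i,j)=\phi(j,i)\in[0,1]$ and
$$
Q(z_1,\dots,z_m)=\sum_{I\subset\{1,\dots,m\}}\ \prod_{i\in I}(-z_i)\prod_{\substack{i,j\in I\\ i<j}}\phi(i,j).
$$
Then the power series $-\log Q$ has non-negative coefficients, and its linear part is $z_1+\dots+z_m$.
\end{lemma}

\begin{proof}
Let $Q_0$ be the polynomial for the first $m-1$ indices and $\ell=-\log Q_0$.
With $z'=(z_i)_{i<m}$ and $z''=(\phi(i,m)z_i)_{i<m}$ we have $Q=Q_0(z')-z_mQ_0(z'')$, so
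$$
-\log Q=\ell(z')-\log\Big(1-z_m\exp\big(\ell(z')-\ell(z'')\big)\Big).
$$
By induction $\ell(z')$ has non-negative coefficients, and then so has $\ell(z')-\ell(z'')$.
\end{proof}

\begin{theorem}\label{thmApprox}
One has $R=\infty$ if and only if, for every increasing sequence of finite sets $Y_j$ with union $EX$, the polynomials $Z_{Y_j}(u)^{-1}$ converge locally uniformly on $\C$.
The limit is then $Z(u)^{-1}$.
\end{theorem}

\begin{proof}
If $R=\infty$, convergence to $Z^{-1}$ follows from \eqref{eqKoch} and Theorem \ref{thmMain}.

Conversely, assume convergence.
Along one fixed exhaustion, Cauchy's estimates give $r>0$ such that $|Z_{Y_j}(u)^{-1}-1|\le\frac14$ for all $j$ and $|u|\le r$.
By Lemma \ref{lemPos}(a) we get $S(r)\le\log Z(r)\le1$, and $|Z(u)^{-1}-1|\le\frac14$ for $|u|\le r$.

Let $y>1$ and $s=8yr$.
There are a finite set $Y^*$ and a constant $C$ such that $|Z_Y(u)^{-1}|\le C$ for $|u|\le s$ and all finite $Y\supset Y^*$.
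Otherwise one could build an exhaustion along which these polynomials are unbounded.
For finite sets $Y^*\subset F\subset Y$ put
$$
f_{F,Y}(u,x)=\sum_{\{c_1,\dots,c_k\}}(-1)^kx^{\mu}\prod_{i=1}^kw(c_i)u^{l(c_i)}.
$$
Here the sum runs over the sets of trails in $Y$ no two of which share an oriented edge, and $\mu$ is the number of edges in $Y\smallsetminus F$ used by at least one $c_i$.

For $0\le x\le1$ this is the expectation of $Z_{Y'}(u)^{-1}$, where $Y'$ consists of $F$ and of each edge of $Y\smallsetminus F$ independently with probability $x$.
So the coefficient of $u^n$ is a polynomial in $x$ of degree at most $n$ which is bounded by $Cs^{-n}$ on $[0,1]$.
By Chebyshev's inequality for polynomials, its modulus at $x=y$ is at most
$$
Cs^{-n}(4y)^n=C(2r)^{-n}.
$$
As $F$ exhausts $EX$, this coefficient tends to $D_n(w)$, uniformly in $Y\supset F$.
Indeed, the difference is at most $y^n$ times the total weight of the families of total length $n$ which do not lie in $F$, and this is the tail of a convergent sum since $S(r)<\infty$.
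Hence we can fix $F$ such that $|f_{F,Y}(u,y)-1|\le\frac12$ for $|u|\le r$ and all $Y\supset F$.

Let $\mu(c)$ be the number of edges outside $F$ used by $c$, and $\mu(c,c')$ the number of those used by both $c$ and $c'$.
In the families above, an edge is used by at most two trails.
Therefore $f_{F,Y}(u,y)$ is the polynomial of Lemma \ref{lemGas} with
$$
z_c=w(c)u^{l(c)}y^{\mu(c)},\qquad
\phi(c,c')=\begin{cases}0&\text{if $c,c'$ share an oriented edge,}\\ y^{-\mu(c,c')}&\text{otherwise.}\end{cases}
$$
Lemma \ref{lemPos}(a) yields $\sum_{c\subset Y}w(c)r^{l(c)}y^{\mu(c)}\le1$ for all $Y\supset F$.
As $\mu(c)\ge l(c)/2-|F|$, we get $S(r\sqrt y)\le y^{|F|}$.
Since $y$ was arbitrary, $R=\infty$.
\end{proof}

\section{The Ihara-Sunada formula}\label{secIS}

We use the notation of \cite{Dei}.
Put $W(e)=w(e)w(e^{-1})$, which is a function on $EX$, and define on the formal spans of vertices and oriented edges
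$$
\sigma x=\sum_{o(e)=x}w(e)e,\qquad \tau e=t(e),\qquad Je=w(e^{-1})e^{-1},\qquad A=\tau\sigma.
$$
Call $u$ \emph{exceptional} if $u^2W(e)=1$ for some $e$.
For other $u$ let $H(u)$ be the matrix of $u\tau(1+uJ)^{-1}\sigma$.
Its entries are
$$
H(u)(x,y)=\frac{u\,w(x,y)}{1-u^2W(x,y)},\qquad
H(u)(x,x)=-\sum_{y\sim x}\frac{u^2W(x,y)}{1-u^2W(x,y)},
$$
where $y\sim x$ is a neighbor of $x$, and all other entries vanish.
On a finite graph, $T$ is the matrix of $\sigma\tau-J$ and $\det(1+uJ)=\prod_e(1-u^2W(e))$, so
\begin{equation}\label{eqFinite}
\det(1-uT)=\det\big(1-H(u)\big)\prod_{e\in EX}\big(1-u^2W(e)\big).
\end{equation}
This known identity, see \cites{WF,Dei}, remains valid if some weights are zero.
Define the \emph{polygon series} by
$$
P(r)=\Sigma(rA)=r^2\sum_{e\in EX}W(e)+\sum_{c\text{ polygon}}w(c)r^{l(c)}.
$$

\begin{theorem}[Ihara-Sunada formula]\label{thmIS}
Let $u\ne0$ be non-exceptional.
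The two factors on the right of \eqref{eqFinite} both converge absolutely if and only if $P(|u|)<\infty$.
If $\sum_eW(e)<\infty$, then $P$ has the same radius of convergence $R$ as $S$, and for non-exceptional $|u|<R$ one has
$$
Z(u)^{-1}=\det\left(1-u\tau(1+uJ)^{-1}\sigma\right)\prod_{e\in EX}\big(1-u^2W(e)\big).
$$
\end{theorem}

\begin{proof}
The product converges absolutely if and only if $\sum_eW(e)<\infty$, so we assume this.
Then the exceptional set is discrete.
Put
$$
\kappa_e=\max\big(|1-u^2W(e)|,\,|1-u^2W(e)|^{-1}\big),\qquad\kappa=\prod_{e\in EX}\kappa_e.
$$
The function $\kappa$ is bounded on compact sets of non-exceptional points.
Let $H^+$ be the matrix with entries $\kappa_{\{x,y\}}|u|w(x,y)$ for $x\sim y$ and $\sum_{y\sim x}\kappa_{\{x,y\}}|u|^2W(x,y)$ on the diagonal.
Its diagonal has sum at most $2\kappa P(|u|)$, and a longer circuit uses each edge at most twice.
Hence
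$$
\kappa^{-2}P(|u|)\le\Sigma(H(u))\le\Sigma(H^+)\le3\kappa^2P(|u|),
$$
which proves the first claim.

For finite $F\subset\OrE$, the matrix $H(u)$ formed with $w{\bf1}_F$ instead of $w$ is also dominated by $H^+$.
So \eqref{eqFinite} gives
$$
|D(w{\bf1}_F,u)|\le\kappa\exp\big(3\kappa^2P(|u|)\big).
$$
We use this on circles without exceptional points.
By the maximum principle, condition (c) of Theorem \ref{thmMain} holds in the disc of convergence of $P$.
So $R$ is at least the radius of $P$, and it cannot be larger since polygons are trails.
Finally, the formula follows from \eqref{eqFinite} for $w{\bf1}_{F_k}$ as $k\to\infty$, by dominated convergence in \eqref{eqKoch}.
\end{proof}

\section{The Bass-Ihara formula}\label{secBass}

At a vertex of infinite valency, $T$ is unbounded on $\ell^2(\OrE)$ however small the weights are.
As in \cites{Bass,Dei} we pass to the space $\ell^2(VX)\oplus\ell^2(\OrE)$.
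On it we consider
$$
\widehat T=\begin{pmatrix}A&-\tau J\\ \sigma&-J\end{pmatrix}.
$$
The map $\tau$ may be unbounded, but here it only occurs next to a weight.
In fact, each of the four blocks has exactly one non-zero entry $\pm w(e)$ for each $e\in\OrE$, and the diagonal of $\widehat T$ is zero.

For a Hilbert-Schmidt operator $B$ with eigenvalues $\lambda_j$, the regularized determinant is $\det_2(1-B)=\prod_j(1-\lambda_j)\exp(\lambda_j)$.
It is continuous in the Hilbert-Schmidt norm and bounded in modulus by $\exp(\frac12\norm B_2^2)$.
For trace class $B$ it equals $\det(1-B)\exp(\tr B)$.
See Chapter 9 of \cite{Simon}.

\begin{theorem}[Bass-Ihara formula]\label{thmBass}
Suppose that $\sum_{e\in\OrE}w(e)^2<\infty$.
Then $R=\infty$, the Ihara-Sunada formula holds for all non-exceptional $u$, the operator $\widehat T$ is Hilbert-Schmidt, and
$$
Z(u)^{-1}={\det}_2\big(1-u\widehat T\big).
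$$
For $0<p\le2$ the poles $u_j$ of $Z$, counted with multiplicity, satisfy
$$
\sum_j|u_j|^{-p}\le4\sum_{e\in\OrE}w(e)^p.
$$
If $\sum_ew(e)<\infty$, then $\widehat T$ and $H(u)$ are of trace class, and both formulas hold with Fredholm determinants.
\end{theorem}

\begin{proof}
The operator $\widehat T=\widehat T_w$ is linear in $w$, and $\|\widehat T_w\|_2=2\norm w_2$.
On a finite graph we have
$$
\widehat T=\begin{pmatrix}\tau\\1\end{pmatrix}\begin{pmatrix}\sigma&-J\end{pmatrix},\qquad
\begin{pmatrix}\sigma&-J\end{pmatrix}\begin{pmatrix}\tau\\1\end{pmatrix}=\sigma\tau-J.
$$
So for $v=w{\bf1}_F$ with $F$ finite, $D(v,u)=\det(1-u\widehat T_v)=\det_2(1-u\widehat T_v)$.
This is bounded by $\exp(2|u|^2\norm w_2^2)$.
Theorem \ref{thmMain} gives $R=\infty$, and the formula follows as $F$ exhausts $\OrE$.
Theorem \ref{thmIS} applies because $\sum_{e\in EX}W(e)\le\frac12\norm w_2^2$.

The $1/u_j$ are the non-zero eigenvalues of $\widehat T$.
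Weyl's inequality and the concavity of $x^{p/2}$ give
$$
\sum_j|u_j|^{-p}\le\tr\big(\widehat T^*\widehat T\big)^{p/2}\le\sum_b\|\widehat Tb\|^p\le4\sum_ew(e)^p,
$$
where $b$ runs through the standard basis.
If $w$ is summable, then so are the entries of $\widehat T$ and of $H(u)$.
These operators are then of trace class, $\tr\widehat T=0$, and a Fredholm determinant is the limit of its finite principal minors.
\end{proof}

{\bf Remark.}
For symmetric weights $W=w^2$, so square summability is necessary as well as sufficient for the Ihara-Sunada formula.
For $p=2$ the constant $4$ is optimal.
Indeed, on the complete graph with $n$ vertices and weight one we have $\norm w_2^2=n(n-1)$ and
$$
Z(u)^{-1}=(1-u^2)^{n(n-3)/2}(1-u)(1-(n-2)u)\big(1+u+(n-2)u^2\big)^{n-1},
$$
so that $\sum_j|u_j|^{-2}\sim4n^2$.

\section{A converse theorem for local systems}\label{secL}

After a choice of bases, a \emph{hermitian local system} of rank $d$ is a map $U:\OrE\to\mathrm U(d)$ with $U(e^{-1})=U(e)^{-1}$.
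Up to isomorphism, these are the unitary representations of $\pi_1(X)$ of dimension $d$.
The L-function is
$$
L(U,u)=\prod_p\det\left(1-w(p)u^{l(p)}U(p)\right)^{-1},
$$
with $p$ running through the prime regular cycles.
If $Z$ converges near zero, then so does this product, and $L(U,u)^{-1}=D(wU,u)$.

\begin{proposition}\label{propDirect}
If $R>0$, then $L(U,u)^{-1}$ extends holomorphically to $\{|u|<R\}$ for every hermitian local system $U$.
\end{proposition}

\begin{proof}
Let $r<R$.
By dominated convergence $S_{w_k}(r)\to0$, so by Lemma \ref{lemPos}(b) we can fix $k$ with $\log Z_{w_k}(r)\le1$.
For $\xi\in[0,1]^{F_k}$ let $\Omega_\xi$ arise from $wU$ by multiplying the value at each $e\in F_k$ by $\xi_e$.
If all $\xi_e\le1/k$, then the series $D(\Omega_\xi,u)$ is majorized by $Z_{w_k}(u)^d$, so $|D_n(\Omega_\xi)|r^n\le\exp(d)$.
By Lemma \ref{lemPoly} the $D_n(\Omega_\xi)r^n$ are polynomials in $\xi$ of degree bounded independently of $n$.
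Being uniformly bounded on $[0,1/k]^{F_k}$, they are uniformly bounded at $\xi=(1,\dots,1)$.
\end{proof}

For the converse we let unitary local systems degenerate to non-negative matrices, in such a way that every trail survives with a reasonable probability.

\begin{definition}
A \emph{labelling} is a pair of maps $a,b:\OrE\to\{1,2,3\}$ with $a(e)\ne b(e^{-1})$ for all $e$.
A cycle $(e_1,\dots,e_n)$ is \emph{compatible} with it if $b(e_j)=a(e_{j+1})$ for all $j$ modulo $n$.
In a \emph{random labelling} the pairs $(a(e),b(e^{-1}))$, $e\in\OrE$, are independent and uniformly distributed on their six possible values.
\end{definition}

\begin{lemma}\label{lemLabel}
A trail of length $n$ is compatible with a random labelling with probability at least $9^{-n}$.
\end{lemma}

\begin{proof}
Say that $i,j\in\Z/n\Z$ conflict if $e_{j+1}=e_i^{-1}$ or $e_{i+1}=e_j^{-1}$.
As the cycle is regular, no index conflicts with itself.
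As it is a trail, each index conflicts with at most two others.
So there are $\gamma_j\in\{1,2,3\}$ with $\gamma_i\ne\gamma_j$ whenever $i$ and $j$ conflict.

The $2n$ conditions $b(e_j)=\gamma_j$ and $a(e_{j+1})=\gamma_j$ imply compatibility.
Each pair $(a(e),b(e^{-1}))$ is subject to at most two of them.
A single condition holds with probability $\frac13$.
Two conditions prescribe different values for the two components, and so hold with probability $\frac16\ge\frac19$.
\end{proof}

\begin{proposition}\label{propConverse}
Suppose that for every hermitian local system $U$ of rank three the product $L(U,u)$ converges near zero and $L(U,u)^{-1}$ extends holomorphically to $\{|u|<\rho\}$.
Then $R\ge\rho/9$.
\end{proposition}

\begin{proof}
The trivial system shows that all $N_n(w)$ are finite.
Let $r<s<\rho$.
The local systems of rank three form a product of copies of $\mathrm U(3)$, one for each edge.
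By Lemmas \ref{lemPoly} and \ref{lemBaire} there is $C$ with
$$
|D_n(wU)|\le Cs^{-n}\qquad\text{for all $n$ and all $U$.}
$$

Fix a labelling and signs $\varepsilon:\OrE\to\{\pm1\}$.
Let $g(e)$ be the element of $\{1,2,3\}$ other than $a(e)$ and $b(e^{-1})$, and let $E_{i,j}$ denote the matrix units.
Put
$$
U_z(e)=\varepsilon(e)z^{-1}E_{a(e),b(e)}+\varepsilon(e^{-1})\,z\,E_{b(e^{-1}),a(e^{-1})}+E_{g(e),g(e^{-1})}.
$$
This is a monomial matrix.
For $|z|=1$ it is unitary with adjoint $U_z(e^{-1})$, so $U_z$ is a hermitian local system.
The map $\Omega_z=zwU_z$ is polynomial in $z$ and lies in $\CW_3$ for $|z|\le1$.
Hence $D_n(\Omega_z)$ is a polynomial in $z$, equal to $z^nD_n(wU_z)$ on the unit circle.
The maximum principle gives
$$
|D_n(\Omega_0)|\le Cs^{-n},\qquad\text{where }\Omega_0(e)=\varepsilon(e)w(e)E_{a(e),b(e)}.
$$

For a real function $v$ with $|v|\le w$ put $v^{a,b}(e)=v(e)E_{a(e),b(e)}$.
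The trace of $v^{a,b}(p)$ is $v(p)$ if $p$ is compatible, and zero otherwise.
So for finitely supported $v$ we have
$$
D(v^{a,b},u)=\det\big(1-uT_v^{a,b}\big),
$$
where $T_v^{a,b}$ arises from $T_v$ by setting the entries with $b(e)\ne a(f)$ equal to zero.
By continuity, $D_n(v^{a,b})$ is affine in each value $v(e)$, also for general $v$.
We have bounded it by $Cs^{-n}$ whenever $|v|=w$.
This bound therefore holds whenever $|v|=w$ outside a finite set, and by continuity for all $|v|\le w$.

Now apply Lemma \ref{lemDamp} to the finite principal submatrices of $T_{w_k}^{a,b}$.
It provides a $k$, independent of the labelling, with
$$
\sum_{c\text{ compatible trail}}w_k(c)r^{l(c)}\le1.
$$
Taking the expectation over a random labelling, we get $S_{w_k}(r/9)\le1$ from Lemma \ref{lemLabel}.
By \eqref{eqDamp}, $S(r/9)$ is finite.
\end{proof}

\begin{theorem}\label{thmL}
For any countable weighted graph the following are equivalent.
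\begin{enumerate}[\rm(a)]
\item The trail series $S$ is entire.
\item For every hermitian local system $U$, the product $L(U,u)$ converges near zero and $L(U,u)^{-1}$ extends to an entire function.
\item The same holds for every hermitian local system of rank three.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Propositions \ref{propDirect} and \ref{propConverse}.
\end{proof}

{\bf Remark.}
We do not know whether rank one or two would suffice in (c), nor whether, for finite $\rho$, the conclusion of Proposition \ref{propConverse} can be improved to $R\ge\rho$.

\section{Two counterexamples}\label{secEx}

We first show that square summability in Theorem \ref{thmBass} cannot be weakened, even if the weight is symmetric and the Euler product is known to converge.
Fix a function $\Phi:(0,\infty)\to(0,\infty)$ with $\Phi(x)/x^2\to0$ as $x\to0$.

\begin{lemma}\label{lemBlock}
For every even $n\ge4$ and every $\delta>0$ there is a finite connected graph with a symmetric weight such that $\sum_{e\in EX}\Phi(w(e))<\delta$ and
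$$
\left|Z(u)^{-1}-\left(1-\tfrac12u^n\right)\right|<\delta\qquad\text{for }|u|\le2.
$$
\end{lemma}

\begin{proof}
Write $n=2h+2$, and let $K\ge1$ and $d_1,\dots,d_h\ge2$.
Take a rooted tree of depth $h$ in which each vertex of depth $j-1$ has $d_j$ children, attached by edges of weight $(K/d_j)^{1/2}$.
Join each of the $\nu=d_1\cdots d_h$ leaves to one new vertex by an edge of weight $(2K^h\nu)^{-1/2}$.

A regular cycle is a cyclic sequence of excursions from the new vertex.
An excursion enters the tree at a leaf $x$ and follows the geodesic to a leaf $y\ne x$.
The next one may enter at any leaf except $y$.
Let $\Pi(x,y)$ be the weight of the excursion times $u$ raised to its length, put $\Pi(x,x)=0$, and let $\mathbf E$ be the $\nu\times\nu$ matrix of ones.
Then $Z(u)^{-1}=\det(1-\Pi(\mathbf E-1))$.
The matrix $\Pi$ is symmetric, and each row has the sum
$$
g(u)=\frac1{2\nu}\sum_{j=1}^h\Big(1-\frac1{d_j}\Big)K^{1-j}u^{n+2-2j}.
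$$
Splitting $\C^\nu$ into the constant vectors and those of sum zero, we find
$$
Z(u)^{-1}=\big(1-(\nu-1)g(u)\big)\,\frac{\det(1+\Pi)}{1+g(u)}.
$$
For $|u|\le2$ the eigenvalues of $\Pi$ have modulus at most $g(2)\le h2^n/\nu$, and their sum is zero.
So the last factor is $1+O(1/\nu)$, with a constant depending only on $n$.
Hence $Z(u)^{-1}\to1-\frac12u^n$ uniformly for $|u|\le2$ as $K,d_1\to\infty$.
Finally,
$$
\sum_{e\in EX}\Phi(w(e))=\sum_{j=1}^hd_1\cdots d_j\,\Phi\big((K/d_j)^{1/2}\big)+\nu\,\Phi\big((2K^h\nu)^{-1/2}\big).
$$
Once $K$ is fixed, this becomes as small as we please if $d_1,\dots,d_h$ are chosen large one after the other.
\end{proof}

\begin{theorem}
There is a locally finite connected graph with a symmetric weight such that $\sum_e\Phi(w(e))<\infty$, the product $Z(u)$ converges for $|u|<1$, and $Z$ has no meromorphic continuation across any arc of the unit circle.
In particular, this happens for a weight which lies in $\ell^p$ for every $p>2$.
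\end{theorem}

\begin{proof}
Let $n_k=2^{k+1}$ and let $X_0$ be a point.
We obtain $X_k$ from $X_{k-1}$ by attaching a graph from Lemma \ref{lemBlock}, with $n=n_k$, by a single edge of weight $\eta$.
Let $Z_k$ be the zeta function of $X_k$.
Choosing first $\delta$ and then $\eta$ small, we can bring $Z_k^{-1}$ arbitrarily close to $Z_{k-1}^{-1}\cdot(1-\frac12u^{n_k})$ on $|u|\le2$.
So we can arrange inductively that the new edges contribute at most $2^{-k}$ to $\sum\Phi(w(e))$, that $Z_k^{-1}$ has no zero in $|u|\le1$, and that
$$
\left|u\frac{Z_k'}{Z_k}(u)-u\frac{Z_{k-1}'}{Z_{k-1}}(u)-\frac{n_ku^{n_k}}{2-u^{n_k}}\right|\le2^{-k}\qquad\text{for }|u|\le1.
$$
Let $X$ be the union of the $X_k$.
By monotone convergence the series $uZ'/Z=\sum_nN_nu^n$ converges for $|u|<1$, and there it differs by at most $1$ from
$$
\sum_{k\ge1}\frac{n_ku^{n_k}}{2-u^{n_k}}.
$$
This sum tends to infinity along the radius to any root of unity of $2$-power order.
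As these roots are dense in the circle, no meromorphic continuation exists.
For the last claim take $\Phi(x)=x^2/\log(2+1/x)$.
\end{proof}

The second example shows that a single zeta function can have an entire reciprocal through cancellation.

\begin{theorem}
There is a connected graph with a symmetric weight for which $Z(u)$ converges near zero and $Z(u)^{-1}$ is entire, although $S(1)=\infty$.
\end{theorem}

\begin{proof}
Consider a union of circles $c_i$, called petals, which share one vertex and are otherwise disjoint.
Put $x_i=w(c_i)u^{l(c_i)}$.
Regular cycles correspond to cyclically reduced words in the oriented petals.
So for finitely many petals, $Z(u)^{-1}$ is the determinant of the block diagonal matrix with blocks $\left(\begin{smallmatrix}1&x_i\\x_i&1\end{smallmatrix}\right)$, minus the rank one matrix whose rows all equal $(x_1,x_1,x_2,x_2,\dots)$.
This gives
$$
Z(u)^{-1}=\prod_i(1-x_i^2)\cdot\Big(1-2\sum_i\frac{x_i}{1+x_i}\Big).
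$$
As an identity of formal power series, this persists if there are finitely many petals of each length.

For each $n\ge1$ take one petal of length $3n$ and weight $1$, and $M_n$ petals of length $3n$ and weight $b_n=a_n/M_n$, where $a_n>0$ and $M_n$ are yet to be chosen.
With $q=u^3$ and $\Theta(q)=\prod_n(1-b_n^2q^{2n})^{M_n}$ we get
$$
Z(u)^{-1}=\Theta(q)\prod_{n\ge1}(1-q^{2n})\cdot\Big(1-2\sum_{n\ge1}\frac{q^n}{1+q^n}-2\sum_{n\ge1}\frac{a_nq^n}{1+b_nq^n}\Big).
$$
We want the last bracket to equal $(1-13q-13q^2)\sum_{j\ge0}p(j)q^{2j}$, where $p$ is the partition function.
Put $p_m=p(\lfloor\frac{m-1}2\rfloor)$, and read $p(m/2)$ as zero for odd $m$.
Comparing the coefficients of $q^m$, the requirement is
$$
2a_m=13p_m-p(m/2)-2\sum_{n\mid m}(-1)^{m/n-1}-2\sum_{\substack{n\mid m\\ n<m}}a_n(-b_n)^{m/n-1}.
$$

We solve this recursively, keeping $b_n\le1$ and $a_nb_n\le2^{-n^2}$.
Then the last sum has modulus at most $1$.
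From $p(j)\le2p(j-1)$ and $p(j)\ge\max(1,j)$ we get $p(m/2)\le2p_m$ and $m\le4p_m$.
So the right hand side is at least $(13-2-8-2)p_m>0$.
This defines $a_m>0$, and a large $M_m$ secures the two conditions on $b_m$.

It follows that $Z(u)^{-1}=(1-13q-13q^2)\,\Theta(q)$, which is entire because $M_nb_n^2\le2^{-n^2}$.
In particular, the series $\log Z$ converges near zero.
The petals of weight one give $S(1)=\infty$.
\end{proof}

\end{document}
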